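\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Fatou theorems and convolution powers in $L^1$]
{Fatou theorems on the infinite torus and the failure of the $L^1$ ergodic theorem for convolution powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study almost everywhere convergence in $L^1$ for convolution semigroups on the infinite-dimensional torus and for convolution powers on the integers. Our main result is that the bounded angular ratio condition of Bellow, Jones and Rosenblatt, which characterizes almost everywhere convergence of convolution powers in $L^p$ for $p>1$, is not sufficient for $p=1$. The counterexample has its symbol in an arbitrarily narrow sector and comes arbitrarily close to having a finite second moment, so the weak type theorem of Bellow and Calder\'on is sharp. The same construction gives a sectorial semigroup on $\T^\infty$ for which Fatou's theorem fails in $L^1$. We also prove that a question of Aleman, Olsen and Saksman on radial limits in the infinite polydisc is equivalent to the case of a sector of angle zero, which we leave open, and we answer its non-tangential version in the negative.
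\end{abstract}

\maketitle

\section{Introduction}

This paper concerns almost everywhere convergence, for merely integrable data, of the averages generated by a random walk on an abelian group. The motivating example lives on the infinite-dimensional torus $\T^\infty$. For $f\in L^1(\T^\infty)$ and $\xi=re^{is}$ in the unit disc, put
\[
f_\xi(\theta)=\sum_\nu \widehat f(\nu)\,r^{|\nu^*|_1}\,e^{is\sum_j j\nu_j}\,e^{i\nu\cdot\theta},
\qquad |\nu^*|_1=\sum_j j|\nu_j|,
\]
where $\nu$ runs over the finitely supported sequences of integers. This is the Poisson integral of $f$ at the point $(\xi e^{i\theta_1},\xi^2e^{i\theta_2},\ldots)$ of the polydisc. Aleman, Olsen and Saksman \cite{AOS} proved that $f_r\to f$ almost everywhere as $r\nearrow1$, with a weak type $(1,1)$ maximal inequality, provided that no frequency of $f$ has entries of both signs. The first question in their paper is whether this hypothesis can be dropped. For related problems on boundary limits in the infinite polydisc, see \cite{SS,SZL}.

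The operators $f\mapsto f_{e^{-t}}$ form a symmetric Markov semigroup, so Stein's maximal theorem \cite{Stein70} disposes of the hypothesis in $L^p$ for $p>1$. There is no such general theorem for $p=1$, since Ornstein \cite{Ornstein} found a self-adjoint Markov operator whose iterates diverge on $L^1$. His operator is not a convolution on an abelian group, however. The underlying issue is therefore whether the group structure restores the endpoint.

The same issue has been studied in ergodic theory since the early 1990s. Let $\mu$ be a probability measure on $\Z$ that is strictly aperiodic, meaning that $|\widehat\mu(z)|<1$ for $z\in\T\setminus\{1\}$. For an invertible measure preserving transformation $\tau$ of a probability space, consider
\[
\mu^nf(x)=\sum_{k\in\Z}\mu^{*n}(k)f(\tau^kx).
\]
Bellow, Jones and Rosenblatt \cite{BJR} proved that $\mu^nf$ converges almost everywhere for all $f\in L^p$, $p>1$, if $\mu$ has \emph{bounded angular ratio}, that is, if
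\begin{equation}\label{eq:bar}
\sup_{z\in\T\setminus\{1\}}\frac{|1-\widehat\mu(z)|}{1-|\widehat\mu(z)|}<\infty .
\end{equation}
Losert \cite{Losert} showed that \eqref{eq:bar} is necessary, even for bounded $f$. For $p=1$, convergence is known under further assumptions. Improving on Reinhold-Larsson \cite{RL}, Bellow and Calder\'on \cite{BC} proved it, together with the weak type $(1,1)$ inequality, when $\mu$ has mean zero and a finite second moment. Wedrychowicz \cite{Wed} and Cuny \cite{Cuny} treated classes of measures without a second moment, under regularity conditions on $\mu$ or $\widehat\mu$. To our knowledge, it has remained open whether \eqref{eq:bar} alone suffices in $L^1$.

The purpose of this paper is to show that it does not. Theorem \ref{th:main} provides a measure satisfying \eqref{eq:bar} such that, in every aperiodic system, $\mu^nf$ is unbounded almost everywhere for some $f\in L^1$. The values of $1-\widehat\mu$ can be confined to any prescribed sector around the positive axis, and $\mu$ can have moments of all orders below two. The theorem also gives a semigroup on $\T^\infty$, with symbol in such a sector, for which Fatou's theorem fails in $L^1$.

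Theorem \ref{th:equiv} shows that the question of Aleman, Olsen and Saksman is exactly the case of angle zero: its answer is affirmative if and only if the convolution powers of every \emph{symmetric} probability measure on $\Z$ satisfy the weak type $(1,1)$ inequality. We do not decide this case. In Section \ref{se:examples} we prove that the spectral hypothesis cannot be dropped once $\xi$ is allowed to tend to $1$ within an angle, however narrow (Theorem \ref{th:nt}), and we list some open questions.

\section{Sectorial semigroups and convolution powers}\label{se:main}

Our construction is modelled on Ornstein's example, in the form given to it by Tao \cite{Tao} in his work on the free group. There one has a solution of a heat equation that reaches height $1$, at some time, at nearly every point. Two copies of it are placed on complementary halves of a larger space, and the second copy is delayed until the first has spread out. The second copy then starts from a positive background, so it may be taken slightly smaller. Iteration makes the total mass as small as one likes. This recursion, which appears in the proof of Theorem \ref{th:main}(i), is due to Ornstein and Tao.

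The difficulty for convolutions is that all components of the walk run from time zero, so that mass which is to be used late cannot simply be kept in one half of the space. What we do have is the cutoff of the random walk on the discrete cube \cite{DGM}, which produces a nearly lognormal density after an arbitrarily long delay. Our idea is to use many such densities in succession, on ever finer time scales, and to choose each of them according to the outcome of the previous ones. The choice is made by letting the jumps of the slow coordinates advance the clocks of the fast coordinates. This requires jumps of one sign, and heavy tails keep such jumps within a narrow sector.

We first fix some notation. A \emph{jump measure} on a countable abelian group $G$ is a finite positive measure $\sigma$ on $G$. It generates the probability measures $p_t=e^{-t\sigma(G)}\sum_{k\ge0}t^k\sigma^{*k}/k!$, and for every character $\chi$,
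\[
\sum_g p_t(g)\chi(g)=e^{-t\psi(\chi)},\qquad \psi(\chi)=\sum_g\sigma(g)(1-\chi(g)).
\]
We call $\psi$ the \emph{symbol} of $\sigma$. For $0\le\beta<1$, we say that $\sigma$ is \emph{$\beta$-sectorial} if $\psi$ takes its values in the convex cone
\[
\Sigma_\beta=\{\rho e^{i\vartheta}:\rho\ge0,\ |\vartheta|\le\beta\pi/2\}.
\]
This property is preserved by sums, positive multiples and homomorphic images, and $0$-sectorial means symmetric. Finite groups carry the uniform probability measure. We write $|E|$ for the measure of a set and $\#E$ for its cardinality. Consider the following statement.

\begin{itemize}
\item[$(\mathrm F_\beta)$] \emph{For all $\lambda,\eta>0$ there are a finite abelian group $G$, a $\beta$-sectorial jump measure on $G$, and a function $f\ge0$ of mean $1$, such that $\sup_{t>0}p_t*f>\lambda$ outside a set of measure at most $\eta$.}
\end{itemize}

\begin{theorem}\label{th:main}
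Let $0<\beta<1$.

\smallskip
\noindent{\bf (i)}\quad The statement $(\mathrm F_\beta)$ is true.

\smallskip
\noindent{\bf (ii)}\quad There is a convolution semigroup $(\varrho_t)_{t\ge0}$ of probability measures on $\T^\infty$ such that the operators $Q_tf=(\varrho_t*f)_{e^{-t}}$ have Fourier multipliers $e^{-t\Psi(\nu)}$ with $\Psi(\nu)\in\Sigma_\beta$, while for some $0\le f\in L^1(\T^\infty)$,
\[
\limsup_{t\to0^+}Q_tf=\infty\quad\text{almost everywhere.}
\]

\smallskip
\noindent{\bf (iii)}\quad Let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a strictly aperiodic, $\beta$-sectorial probability measure $\mu$ on $\Z$ that satisfies \eqref{eq:bar} and
\[
\sum_{k\in\Z}\frac{k^2}{\omega(|k|)}\,\mu(k)<\infty,
\]
and for which $f\mapsto\sup_n|\mu^{*n}*f|$ is not of weak type $(1,1)$ on $\Z$. Moreover, for every aperiodic invertible measure preserving transformation of a standard probability space, there is $0\le f\in L^1$ with
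\[
\limsup_{n\to\infty}\mu^nf=\infty\quad\text{almost everywhere.}
\]
\end{theorem}

Fix $0<\beta<1$ for the proof. We use the probability distribution $(\varsigma_k)_{k\ge1}$ defined by
\begin{equation}\label{eq:sibuya}
\sum_{k\ge1}\varsigma_kz^k=1-(1-z)^\beta,\qquad |z|\le1,
\end{equation}
which is familiar from discrete subordination, see \cite{Dungey}. Note that $(1-z)^\beta\in\Sigma_\beta$ when $|z|\le1$.

Given a jump measure on a finite group $G$, a \emph{solution} on $[-T,\infty)$ is a function $w(t,x)\ge0$ such that $w(t+u,\cdot)=p_u*w(t,\cdot)$ for $t\ge-T$ and $u\ge0$. Its \emph{mass} is the mean of $w(t,\cdot)$, which does not depend on $t$.

Let $a=(a_1,a_2)\in[0,\infty)^2$, $T\ge1$ and $0<\eta<1$. An \emph{$(a,T,\eta)$-system} consists of a finite abelian group, a $\beta$-sectorial jump measure on it, and two solutions $w_1,w_2$ on $[-T,\infty)$ with masses $a_1,a_2$, such that for all $x$ outside a set of measure at most $\eta$,
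\begin{equation}\label{eq:relax}
w_i(t,x)\ge(1-\eta)a_i\qquad\text{for all } t\ge1\text{ and } i=1,2.
\end{equation}
The \emph{defect} of the system is the measure of the set
\[
\Big\{x:\ \max_{i=1,2}\ \max_{0\le t\le1}w_i(t,x)<1\Big\}.
\]
Systems exist, since constants are solutions. We define
\[
\phi(a)=\sup_{T,\eta}\ \inf\{\text{defects of $(a,T,\eta)$-systems}\},\qquad
a_*=\inf\{\alpha>0:\phi(\alpha,0)=0\}.
\]
Here the infimum of the defects can only increase when $\eta$ decreases. Constant solutions show that $a_*\le1$. Multiplying one solution by a constant and taking the other one constant, we see that
\begin{equation}\label{eq:mono}
\phi(a)=0\qquad\text{if }\max(a_1,a_2)>a_*.
\end{equation}
Our goal is to prove that $a_*=0$. The main step is the following dynamic programming inequality, in which $\gamma$ denotes a standard normal random variable.

\begin{lemma}\label{le:step}
Let $\Theta$ be a bounded continuous function on $(0,\infty)^2$ such that $\phi\le\Theta$ there. Then, for all $a\in(0,\infty)^2$ and $b_1,b_2\in[-1,1]$,
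\[
\phi(a)\le \E\,\Theta\big(a_1e^{b_1\gamma-b_1^2/2},\,a_2e^{b_2\gamma-b_2^2/2}\big).
\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $I$, and fix $T$ and $\eta$. It suffices to construct an $(a,T,\eta)$-system with defect at most $I+5\eta$.

\smallskip
\emph{Step 1: the slow coordinates.} Define $\kappa$ by $e^{-\kappa}=\eta^2/8$. For an integer $n\ge4e^{2\kappa T}$, put
\[
g_i(t,x)=a_i\prod_{j=1}^n\Big(1+\frac{b_i}{\sqrt n}\,e^{-\kappa t}(-1)^{x_j}\Big),\qquad t\ge-T,\quad x\in\Z^n .
\]
These functions are positive and depend only on the parities of the $x_j$, which we take to be uniformly distributed. Let $S(x)=n^{-1/2}\sum_j(-1)^{x_j}$. By Chebyshev's inequality, $|S|\le2/\eta$ outside a set of measure $\eta^2/4$. Since $\log(1+u)\ge u-u^2$ for $|u|\le1/2$,
\begin{equation}\label{eq:grelax}
g_i(t,x)\ge(1-\eta/2)a_i\qquad\text{if } t\ge1\text{ and }|S(x)|\le2/\eta .
\end{equation}
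We also have $\log(g_i(0,x)/a_i)=b_iS(x)-b_i^2/2+O(n^{-1/2})$, uniformly in $x$. By the central limit theorem and the continuity of $\Theta$, we may fix first $n$ and then $0<\delta<\eta/2$ so that the vectors
\[
a^x=(a^x_1,a^x_2),\qquad a_i^x=(1-\delta)^2g_i(0,x),
\]
satisfy
\begin{equation}\label{eq:clt}
\text{mean of }\Theta(a^x)\ \le\ I+2\eta .
\end{equation}

Let $q_t$ be the law at time $t$ of the walk on $\N^n$, $\N=\{0,1,\ldots\}$, that starts at $0$ and has independent coordinates, each of which jumps at rate $D=2^{-\beta}\kappa$ by an amount distributed according to $(\varsigma_k)$. By \eqref{eq:sibuya} with $z=-1$, the parity $(-1)^{k_j}$ has mean $e^{-\kappa t}$ under $q_t$. Hence
\begin{equation}\label{eq:gsol}
g_i(t,x)=\sum_{k\in\N^n}q_{t+T}(k)\,g_i(-T,x-k).
\end{equation}
For an even integer $L$, let $B=\{0,\ldots,L-1\}^n$ and $B'=\{x\in B:\min_jx_j\ge\sqrt L\}$. Write $k\le x$ for the coordinatewise order. If $x\in B'$ and $0\le t\le1$, then the terms in \eqref{eq:gsol} with $k\not\le x$ contribute at most
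\[
\max_{z}g_i(-T,z)\cdot q_{T+1}\big(\{k:\max_jk_j>\sqrt L\}\big),
\]
which tends to $0$ as $L\to\infty$. Fix $L$ so that this is at most $\frac\delta2\min_xg_i(0,x)$ for $i=1,2$, and so that $\#B'\ge(1-\eta)\#B$. Put $M=nL^2$. By continuity in $t$, we can then fix $N\ge M+1$ so large that
\begin{equation}\label{eq:nowrap}
\sum_{0\le k\le x}q_{t+T}(k)\,g_i(-T,x-k)\ge(1-\delta)g_i(0,x),\qquad x\in B',\quad 0\le t\le\frac{M+1}N .
\end{equation}

\smallskip
\emph{Step 2: the fast coordinates and their clocks.} For each $s\in B$, choose an $(a^s,\,NT+M,\,\delta/\#B)$-system with defect at most $\Theta(a^s)+\eta$. This is possible because $\phi\le\Theta$. Denote its group, jump measure, semigroup, symbol and solutions by $G_s$, $\sigma_s$, $p^s_t$, $\psi_s$ and $v_{s,i}$. The solutions $u_{s,i}=v_{s,i}/a^s_i$ have mass $1$.

Let $Y$ be the set of $y=(y_s)\in\prod_{s\in B}G_s$ such that, for every $s$, the point $y_s$ satisfies \eqref{eq:relax} for the system indexed by $s$. Then $|Y|\ge1-\delta$. For $y\in Y$, any $B_0\subset B$ and any times $t_s\ge1$,
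\begin{equation}\label{eq:prod}
\prod_{s\in B_0}u_{s,i}(t_s,y_s)\ge(1-\delta/\#B)^{\#B}\ge1-\delta .
\end{equation}

With $\1=(1,\ldots,1)$ and $|\cdot|_2$ the Euclidean norm, define the \emph{clock} of the system $s$ by
\[
c_s(t,x)=Nt+|x-s|_2^2-|x-L\1|_2^2=Nt-M+|s|_2^2+2\sum_{j=1}^n(L-s_j)x_j .
\]
The second expression shows that $c_s$ is affine and increasing in $t$ and in every $x_j$, and that
\begin{equation}\label{eq:clock1}
c_s(t,x)\ge Nt-M,\qquad x\in\N^n .
\end{equation}
The first expression shows that, at a point $x\in B$, the clock indexed by $x$ is behind all the others:
\begin{equation}\label{eq:clock2}
c_s(t,x)\ge c_x(t,x)+1,\qquad s\in B\setminus\{x\}.
\end{equation}

\smallskip
\emph{Step 3: the new system.} Let $G=(\Z/L\Z)^n\times\prod_{s\in B}G_s$, and identify the first factor with $B$. The walk on $G$ has two kinds of jumps. First, each $y_s$ jumps on its own with jump measure $N\sigma_s$. Second, for each $j\le n$ and at rate $D$, we draw an integer $k$ according to $(\varsigma_k)$, add $k$ to $x_j$, and at the same moment add to the coordinates $y_s$ independent increments with the laws $p^s_{2(L-s_j)k}$.

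Consider the character $(x,y)\mapsto\prod_j\zeta_j^{x_j}\prod_s\chi_s(y_s)$, where $\zeta_j^L=1$. By \eqref{eq:sibuya}, the symbol of the walk at this character is
\[
N\sum_{s\in B}\psi_s(\chi_s)+D\sum_{j=1}^n\Big(1-\zeta_j\exp\Big(-2\sum_{s\in B}(L-s_j)\psi_s(\chi_s)\Big)\Big)^\beta .
\]
The exponentials have modulus at most $1$, so every term belongs to $\Sigma_\beta$. Thus the new jump measure is $\beta$-sectorial.

Let $w_i$ be the solution on $[-T,\infty)$ with the initial values
\[
w_i(-T,z,y)=g_i(-T,z)\prod_{s\in B}u_{s,i}\big(c_s(-T,z),y_s\big),\qquad z\in B .
\]
These are well defined by \eqref{eq:clock1}, and $w_i$ has mass $a_i$ because $L$ is even. During a time $u$, the total displacement $k\in\N^n$ of the slow coordinates, before reduction modulo $L$, has the law $q_u$. Conditionally on $k$, the displacements of the $y_s$ are independent with the laws $p^s_{Nu+2\sum_j(L-s_j)k_j}$. The time appearing here is precisely the increment of $c_s$. Therefore, for $x\in B$ and $t\ge-T$,
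\begin{equation}\label{eq:formula}
w_i(t,x,y)=\sum_{\substack{z\in B,\ k\in\N^n\\ z+k\equiv x\ (\mathrm{mod}\ L)}}q_{t+T}(k)\,g_i(-T,z)\prod_{s\in B}u_{s,i}\big(c_s(t,z+k),y_s\big).
\end{equation}

If $t\ge1$, then all the clocks in \eqref{eq:formula} are at least $N-M\ge1$. By \eqref{eq:prod} and \eqref{eq:gsol}, we get $w_i(t,x,y)\ge(1-\delta)g_i(t,x)$ for $y\in Y$. Together with \eqref{eq:grelax}, this gives \eqref{eq:relax} outside a set of measure at most $\delta+\eta^2/4\le\eta$. So we have an $(a,T,\eta)$-system.

\smallskip
\emph{Step 4: the defect.} Let $x\in B'$, $y\in Y$ and $0\le u\le1$, and put
\[
t=\frac{u+|x-L\1|_2^2}{N}\in\Big[0,\frac{M+1}N\Big]\subset[0,1].
\]
Then $c_x(t,x)=u$, while $c_s(t,x)\ge1$ for $s\ne x$ by \eqref{eq:clock2}. Keep only the terms with $z+k=x$ in \eqref{eq:formula}. By \eqref{eq:nowrap} and \eqref{eq:prod},
\[
w_i(t,x,y)\ge(1-\delta)^2g_i(0,x)\,u_{x,i}(u,y_x)=v_{x,i}(u,y_x).
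\]
Thus one of the $w_i$ reaches $1$ at $(x,y)$ during $[0,1]$ whenever one of the $v_{x,i}$ does so at $y_x$. By \eqref{eq:clt}, the defect is at most
\[
\Big(1-\frac{\#B'}{\#B}\Big)+(1-|Y|)+\frac1{\#B}\sum_{x\in B}\big(\Theta(a^x)+\eta\big)\le I+5\eta. \qedhere
\]
\end{proof}

We next iterate Lemma \ref{le:step} to replace the maximum in \eqref{eq:mono} by the sum. This is our substitute for placing two solutions on complementary parts of the space.

\begin{lemma}\label{le:sum}
If $a_1,a_2>0$ and $a_1+a_2>a_*$, then $\phi(a)=0$.
\end{lemma}

\begin{proof}
For $0<\varepsilon<1$, consider the Markov chain on $(0,\infty)^2$ that moves from $(A_1,A_2)$ to $(A_1',A_2')$, where
\[
A_i'=A_ie^{b_i\gamma-b_i^2/2},\qquad b_1=\frac{\varepsilon A_2}{A_1+A_2},\qquad b_2=-\frac{\varepsilon A_1}{A_1+A_2}.
\]
Its transition operator $\mathcal K$ preserves bounded continuous functions. By Lemma \ref{le:step} and induction, $\phi\le\Theta$ implies $\phi\le\mathcal K^m\Theta$ for every $m$ and every such function $\Theta$.

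We have $b_1-b_2=\varepsilon$ and $A_1b_1+A_2b_2=0$. Using $e^u\le1+u+u^2$ for $|u|\le1$, we find that $\E(A_1'+A_2')=A_1+A_2$ and
\begin{align*}
\E\sqrt{A_1'A_2'}&=\sqrt{A_1A_2}\,e^{-(b_1-b_2)^2/8}=\sqrt{A_1A_2}\,e^{-\varepsilon^2/8},\\
\E(A_1'+A_2')^2&=\sum_{i,j}A_iA_je^{b_ib_j}\le(1+\varepsilon^4)(A_1+A_2)^2 .
\end{align*}
Start the chain at $a$ and run it for $m=\lceil\varepsilon^{-3}\rceil$ steps. The smaller coordinate then has mean at most $\sqrt{a_1a_2}\,e^{-1/(8\varepsilon)}$. The sum of the coordinates has mean $a_1+a_2$ and variance at most $(a_1+a_2)^2(e^{2\varepsilon}-1)$. Consequently, the larger coordinate tends to $a_1+a_2$ in probability as $\varepsilon\to0$.

Choose $a_*<\alpha<\alpha'<a_1+a_2$ and a continuous function $0\le\Theta\le1$ that equals $1$ where the larger coordinate is at most $\alpha$, and vanishes where it is at least $\alpha'$. By \eqref{eq:mono} we have $\phi\le\Theta$. Hence $\phi(a)\le\mathcal K^m\Theta(a)$, and the right-hand side tends to $0$ with $\varepsilon$.
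\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i)\quad Suppose that $a_*>0$, and let $a_*/2<\alpha<1$. By Lemma \ref{le:sum}, $\phi(\alpha,\alpha)=0$. Given $T\ge1$ and $0<\eta\le1/2$, take an $((\alpha,\alpha),2T+1,\eta)$-system with defect at most $\eta$, and set
\[
w(t,x)=w_1(2t,x)+(1-\alpha/2)\,w_2(2t-1,x).
\]
This is a solution on $[-T,\infty)$ for the doubled jump measure. Its mass is $2\alpha-\alpha^2/2$, and it inherits \eqref{eq:relax}.

Let $x$ satisfy \eqref{eq:relax} for $w_1$ and $w_2$, and let $0\le u\le1$. If $w_1(u,x)\ge1$, then $w(u/2,x)\ge1$. If $w_2(u,x)\ge1$, then
\[
w\Big(\frac{u+1}2,x\Big)\ge(1-\eta)\alpha+1-\frac\alpha2\ge1 .
\]
So the system $(w,0)$ has defect at most $2\eta$. As $T$ and $\eta$ were arbitrary, $\phi(2\alpha-\alpha^2/2,0)=0$. Letting $\alpha\searrow a_*/2$, we obtain $a_*\le a_*-a_*^2/8$, which is a contradiction.

Thus $a_*=0$. For any $\alpha,\eta>0$ there is therefore a solution $w$ on $[-1,\infty)$, of mass $\alpha$, that reaches $1$ during $[0,1]$ outside a set of measure $\eta$. The function $f=w(-1,\cdot)/\alpha$ proves $(\mathrm F_\beta)$.

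\smallskip
The rest of the proof uses only $(\mathrm F_\beta)$, and it remains valid for $\beta=0$. For each $m\ge1$, choose a finite group $G_m$, a $\beta$-sectorial jump measure $\sigma_m$ with semigroup $p^m_t$, a function $f_m\ge0$ of mean $1$, a set $E_m$ with $|E_m|\ge1-2^{-m}$, a number $T_m\ge1$, and times $t_m(x)\in(0,T_m]$, such that
\begin{equation}\label{eq:data}
p^m_{t_m(x)}*f_m(x)>4^m,\qquad x\in E_m .
\end{equation}
After rescaling time, we may assume that $\sigma_m$ is a probability measure.

\smallskip
(ii)\quad Write each $G_m$ as a product of groups of roots of unity, and place these groups in disjoint finite blocks of coordinates of $\T^\infty$. Dividing each circle into equal arcs, we extend $f_m$ to a step function $F_m$ on $\T^\infty$ of mean $1$. Put $\varrho_t=\bigotimes_m p^m_{\Lambda_mt}$, where the constants $\Lambda_m>0$ are chosen below. Then $\Psi(\nu)$ is $|\nu^*|_1$ plus a finite positive combination of values of $\beta$-sectorial symbols, so it lies in $\Sigma_\beta$. Moreover, $\varrho_t*F_m$ is the step function that extends $p^m_{\Lambda_mt}*f_m$.

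There are $r_m<1$ and a set of measure at least $1-2^{-m}$, on which $H_r\ge H/2$ for all $r\ge r_m$ and all nonnegative step functions $H$ associated with $G_m$. Indeed, it suffices to stay away from the endpoints of the arcs. Take $\Lambda_m\ge mT_m$ so large that $e^{-T_m/\Lambda_m}\ge r_m$. By \eqref{eq:data}, $\sup_{0<t\le1/m}Q_tF_m\ge4^m/2$ outside a set of measure $2^{1-m}$. By the Borel--Cantelli lemma, $f=\sum_m2^{-m}F_m$ has the required property.

\smallskip
(iii)\quad We first lift $\sigma_m$ to a lattice. Write $G_m=\prod_{i=1}^d\Z/N_i\Z$. Let $h_i$ be a rapidly decreasing probability measure on $\Z$ whose Fourier transform is nonnegative and supported in $|\vartheta|<\pi/N_i$ modulo $2\pi$. A suitable multiple of the autocorrelation of a smooth bump function is such a transform. Put $h(k)=\prod_ih_i(k_i)$ and
\[
\widetilde\sigma(k)=\#G_m\cdot\sigma_m(\bar k)\,h(k),\qquad k\in\Z^d,
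\]
where $\bar k$ is the class of $k$ in $G_m$. Identify the characters $\chi$ of $G_m$ with points $\vartheta_\chi$ of the dual torus. The Fourier transform of $\widetilde\sigma$ is $\sum_\chi\widehat\sigma_m(\chi)\widehat h(\vartheta-\vartheta_\chi)$, and at most one term of this sum is nonzero at any point. It follows that $\widetilde\sigma$ is a probability measure that projects onto $\sigma_m$. It also follows that each value of its symbol has the form $(1-c)+c(1-\widehat\sigma_m(\chi))$ with $0\le c\le1$. Hence $\widetilde\sigma$ is $\beta$-sectorial. It has a finite second moment, so the real part of its symbol is $O(|\vartheta|^2)$ at the origin. The same is then true of the imaginary part, and so $\widetilde\sigma$ has mean zero.

By \eqref{eq:data} and the Poisson approximation of the binomial distribution, there are $K\ge1$ and $\alpha^{(m)}>0$ such that, for $0<\alpha\le\alpha^{(m)}$,
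\begin{equation}\label{eq:binom}
\sum_{|k|_\infty\le K}\big((1-\alpha)\delta_0+\alpha\widetilde\sigma\big)^{*\lfloor t_m(x)/\alpha\rfloor}(k)\,f_m(x-\bar k)>4^m,\qquad x\in E_m .
\end{equation}
Fix a common multiple $R\ge2^{m+1}dK$ of the $N_i$. For a large multiple $A$ of $2^m$, let $\mu_m$ be the image of $\widetilde\sigma$ under
\[
\pi:\Z^d\to\Z,\qquad \pi(k)=A\sum_{i=1}^dk_iR^{i-1}.
\]
The measure we are after is
\[
\mu=\sum_{m\ge0}\alpha_m\mu_m,\qquad \mu_0=\tfrac34\delta_0+\tfrac18(\delta_1+\delta_{-1}),\qquad \alpha_0=1-\sum_{m\ge1}\alpha_m .
\]
The remaining parameters are chosen by induction on $m\ge1$. Let $V_m$ be the largest of the variances of $\mu_0,\ldots,\mu_{m-1}$, and put $\alpha_m=4^{m+1}T_mV_m/A^2$. Take $A$ so large that
\[
\alpha_m\le\min(4^{-m},\alpha^{(m)}),\qquad \alpha_m\le\frac{2^{-m}\alpha_l}{8T_l}\quad(1\le l<m),\qquad
\alpha_m\sum_k\frac{k^2\mu_m(k)}{\omega(|k|)}\le2^{-m}.
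\]
The last condition can be met because $\mu_m$ is supported on $A\Z$ and its variance is a fixed multiple of $A^2$, so the left-hand side is $O(1/\omega(A))$.

The measure $\mu$ is $\beta$-sectorial and satisfies the stated moment condition. We have $\mu(0)\ge1/2$ and $\mu(1)>0$, so $\mu$ is strictly aperiodic. Also, $u=1-\widehat\mu$ takes its values in the disc $|u-\frac12|\le\frac12$, where $|u|^2\le\Re u$. Thus
\[
2(1-|\widehat\mu|)\ge1-|\widehat\mu|^2=2\Re u-|u|^2\ge\Re u\ge\cos(\beta\pi/2)\,|u|,
\]
which is \eqref{eq:bar}.

Now fix $m\ge1$, with its parameters $d,K,R,A$. Every integer $j$ has unique digits $0\le j_0<A$ and $0\le j_1,\ldots,j_d<R$ such that
\[
j\equiv j_0+\pi(j_1,\ldots,j_d)\pmod{AR^d}.
\]
Let $x(j)\in G_m$ be the class of $(j_1,\ldots,j_d)$, and put $F_m(j)=f_m(x(j))$. This function is periodic and has mean $1$. Call $j$ \emph{good} if
\[
x(j)\in E_m,\qquad 2^{-m}A\le j_0<A-2^{-m}A,\qquad K\le j_i<R-K\quad(1\le i\le d).
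\]
The good integers form a periodic set of density at least $1-4\cdot2^{-m}$. For good $j$, no carries occur in the identity
\begin{equation}\label{eq:digits}
F_m(j-\pi(k)-e)=f_m(x(j)-\bar k),\qquad |k|_\infty\le K,\quad |e|\le2^{-m}A .
\end{equation}

Let $j$ be good and let $n=\lfloor t_m(x(j))/\alpha_m\rfloor$. Realize a step of law $\mu$ by first choosing its type $l$ with probability $\alpha_l$, and then sampling from $\mu_l$. Among $n$ independent steps, those of type $m$ add up to $\pi(k)$, where $k$ has the law that appears in \eqref{eq:binom}. Condition on which steps have type $m$ and on $k$. The conditional probability that some step has type larger than $m$ is at most $2n\sum_{l>m}\alpha_l\le1/4$. The sum $e$ of the steps of type smaller than $m$ has conditional mean zero, and its conditional variance is at most $nV_m\le(2^{-m}A)^2/4$. Hence, with conditional probability at least $1/2$, the total displacement is $\pi(k)+e$ with $|e|\le2^{-m}A$. By \eqref{eq:binom} and \eqref{eq:digits}, there is a finite $B_m$ such that
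\begin{equation}\label{eq:onZ}
\sup_n\sum_{|l|\le B_m}\mu^{*n}(l)F_m(j-l)\ge4^m/2\qquad\text{for all good } j .
\end{equation}
Restricting $F_m$ to a long interval and letting $m\to\infty$, we see that the weak type $(1,1)$ inequality fails on $\Z$.

Finally, let $\tau$ be aperiodic. Let $H\ge2^{m+1}B_m$ be a multiple of the period of $F_m$. By Rokhlin's lemma, there is a set $X_m$ such that the sets $\tau^{-j}X_m$, $0\le j<H$, are disjoint and have total measure at least $1-2^{-m}$. Define $g_m$ to be $F_m(j)$ on $\tau^{-j}X_m$, and $0$ off this tower. Then $\|g_m\|_1\le1$, and \eqref{eq:onZ} gives $\sup_n\mu^ng_m\ge4^m/2$ outside a set of measure $6\cdot2^{-m}$. By the Borel--Cantelli lemma, $f=\sum_m2^{-m}g_m$ satisfies $\sup_n\mu^nf=\infty$ almost everywhere. Since each $\mu^nf$ is finite almost everywhere, the upper limit is infinite as well.
\end{proof}

Taking $\omega(k)=\log(e+k)$, and recalling that each $\mu_m$ has mean zero, we obtain the sharpness of the theorem in \cite{BC}.

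\begin{corollary}
There is a strictly aperiodic probability measure on $\Z$ with mean zero, finite moments of all orders below two, and bounded angular ratio, for which the pointwise ergodic theorem for convolution powers fails in $L^1$ in every aperiodic system.
\end{corollary}

\begin{remark}
The semigroup $(Q_t)$ is bounded and analytic on $L^2$, and by interpolation on $L^p$ for $1<p<\infty$. The maximal theorem of Le Merdy and Xu \cite{LX} therefore gives $Q_tf\to f$ almost everywhere for $f$ in these spaces. Its kernels are continuous, since it contains the Poisson kernel as a convolution factor. Thus a positive answer to the question in \cite{AOS} cannot follow from positivity, translation invariance, continuity of the kernels and a sector condition alone.
\end{remark}

We now return to the radial Poisson integrals. Although they form one very special semigroup, they turn out to be as general as all symmetric random walks on abelian groups taken together.

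\begin{theorem}\label{th:equiv}
The following statements are equivalent.
\begin{itemize}
\item[(a)] For every $f\in L^1(\T^\infty)$, we have $f_r\to f$ almost everywhere as $r\nearrow1$.
\item[(b)] The operator $f\mapsto\sup_{0<r<1}|f_r|$ is of weak type $(1,1)$ on $L^1(\T^\infty)$.
\item[(c)] The operators $f\mapsto\sup_{t>0}|p_t*f|$ are of weak type $(1,1)$, with one constant for all symmetric jump measures on all finite abelian groups.
\item[(d)] For every symmetric probability measure $\mu$ on $\Z$, the operator $f\mapsto\sup_n|\mu^{*n}*f|$ is of weak type $(1,1)$ on $\Z$.
\end{itemize}
\end{theorem}

\begin{proof}
That (b) implies (a) follows as usual from the density of trigonometric polynomials.

To see that (c) implies (b), it suffices to treat a trigonometric polynomial $f$ in $d$ variables and finitely many radii $r=e^{-t}$, with a uniform constant. Subordinating the simple random walk by \eqref{eq:sibuya}, with exponent $1/2$, shows that $(1-\cos\vartheta)^{1/2}=\sqrt2\,|\sin(\vartheta/2)|$ is the symbol of a symmetric jump measure. Hence so is
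\[
\psi_N(\nu)=\sum_{j=1}^d\frac{jN}\pi\Big|\sin\frac{\pi\nu_j}N\Big|
\]
on the group of points of $\T^d$ whose coordinates are $N$th roots of unity. Apply (c) to the restriction of $f$ to this group. As $N\to\infty$, we have $\psi_N(\nu)\to|\nu^*|_1$ and the groups become equidistributed in $\T^d$, which gives (b).

Next we show that (c) implies (d). By periodization, (c) holds also for symmetric jump measures on $\Z$. If $\mu$ is symmetric, then $\mu^{*2}=\delta\,\delta_0+(1-\delta)\sigma$, where $\sigma$ is a symmetric probability measure and $0<\delta<1$. Writing $\Pi_\lambda$ for the Poisson distribution with mean $\lambda$, we have by Stirling's formula
\[
\binom nk(1-\delta)^k\delta^{n-k}=\frac{\Pi_{n(1-\delta)}(k)\,\Pi_{n\delta}(n-k)}{\Pi_n(n)}\le C\delta^{-1/2}\,\Pi_{n(1-\delta)}(k).
\]
Thus $\mu^{*2n}\le C\delta^{-1/2}p_{n(1-\delta)}$, where $p_t$ is generated by $\sigma$. This handles the even powers, and the odd powers follow on replacing $f$ by $\mu*f$.

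It remains to show that (a) and (d) both fail if (c) does. We first deduce $(\mathrm F_0)$ by random translations, as in \cite{Stein61}. Given $A>0$ and $0<\eta<1$, the failure of (c) provides $f\ge0$ of mean $1$ and $\lambda>0$ such that $E=\{\sup_tp_t*f>\lambda\}$ satisfies $\lambda|E|\ge A$. Let $k=\lceil\log(1/\eta)/|E|\rceil$. Some $k$ translates of $E$ cover all but a set of measure $(1-|E|)^k\le\eta$. On their union, the average of the corresponding translates of $f$ has maximal function larger than $\lambda/k\ge A/(1+\log(1/\eta))$. So $(\mathrm F_0)$ holds, and the proof of Theorem \ref{th:main}(iii) with $\beta=0$ shows that (d) fails.

To disprove (a), we simulate the symmetric walks in \eqref{eq:data} by Poisson integrals. Fix $m$. Let $P_s$ denote the multiplier $e^{-s\sum_j|\nu_j|}$ on a finite-dimensional torus. If $v$ is the function on $\T$ that equals $1$ on $[0,\pi)$ and $-1$ on $[\pi,2\pi)$, then
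\[
\kappa(s):=1-\langle P_sv,v\rangle=\frac8{\pi^2}\sum_{k\ge1,\ k\text{ odd}}\frac{1-e^{-sk}}{k^2}\sim\frac4{\pi^2}\,s\log\frac1s\qquad(s\to0^+).
\]
In particular, $\kappa(\varepsilon t)/\kappa(\varepsilon)\to t$ as $\varepsilon\to0$. For small $\varepsilon>0$, let $g_1,\ldots,g_d$ be a list in which each $g\in G_m$ occurs $\lfloor2\sigma_m(g)/\kappa(\varepsilon)\rfloor$ times, and define
\[
\Phi:\T^d\to G_m,\qquad \Phi(\theta)=\sum_{j:\ 0\le\theta_j<\pi}g_j .
\]
For a character $\chi$ of $G_m$, the unimodular function $U=\chi\circ\Phi$ is the product of the functions $\frac12(\chi(g_j)+1)+\frac12(\chi(g_j)-1)v(\theta_j)$. Since the symbol $\psi$ of $\sigma_m$ is real, we get, as $\varepsilon\to0$,
\[
\langle P_{\varepsilon t}U,U\rangle=\prod_{j=1}^d\Big(1-\tfrac12\big(1-\Re\chi(g_j)\big)\kappa(\varepsilon t)\Big)\longrightarrow e^{-t\psi(\chi)} .
\]
Using this for $t$ and for $2t$, we obtain $\|P_{\varepsilon t}U-e^{-t\psi(\chi)}U\|_2\to0$. By linearity, for every $x_0\in G_m$ and $t>0$,
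\[
\big\|P_{\varepsilon t}[f_m(x_0+\Phi)]-(p^m_t*f_m)(x_0+\Phi)\big\|_2\longrightarrow0 .
\]

Only finitely many points $x_0$ and times $t_m(x)$ are involved. We may therefore fix $\varepsilon$ so that, for each $x_0$, these differences are smaller than $1$ in modulus at all those times, outside a set of measure $2^{-m}$. By averaging over $x_0$, we can choose it so that $H=f_m(x_0+\Phi)$ has mean at most $3$ and $x_0+\Phi\in E_m$ outside a set of measure $3\cdot2^{-m}$. Then $\sup_{s>0}P_sH\ge4^m-1$ outside a set of measure $4\cdot2^{-m}$.

Put $Q=d!$ and $F_m(\theta)=H(Q\theta_1,Q\theta_2/2,\ldots,Q\theta_d/d)$. This substitution preserves Haar measure, and it carries $P_sH$ to $(F_m)_r$ with $r^Q=e^{-s}$. Hence $f=\sum_m2^{-m}F_m$ belongs to $L^1(\T^\infty)$ and $\sup_rf_r=\infty$ almost everywhere. Since $f_r$ is uniformly bounded when $r$ stays away from $1$, (a) fails.
\end{proof}

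\begin{remark}
The same proof applies to the curves $(r^{m_j}e^{i\theta_j})_{j\ge1}$ considered in \cite{AOS}, where the $m_j$ are positive integers and $\sum_jr^{m_j}<\infty$ for $r<1$. One takes $Q=m_1\cdots m_d$. So the validity of Fatou's theorem in $L^1(\T^\infty)$ does not depend on the exponents, however fast they grow.
\end{remark}

\section{A non-tangential example and open questions}\label{se:examples}

Under the spectral hypothesis of \cite{AOS}, the function $\xi\mapsto f_\xi(\theta)$ is, for almost every $\theta$, the Poisson integral of a measure on the circle. The argument given there therefore yields a limit as $\xi\to1$ in any Stolz angle, and not only along the radius. In this form the hypothesis cannot be removed.

\begin{theorem}\label{th:nt}
There is $0\le f\in L^1(\T^\infty)$ such that, for almost every $\theta$, the function $\xi\mapsto f_\xi(\theta)$ is unbounded in every Stolz angle at $1$ that is symmetric about the radius.
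\end{theorem}

The example uses the same nearly lognormal densities as Lemma \ref{le:step}, but it is much simpler, because the second parameter lets us align their phases directly.

\begin{proof}
Fix $m\ge1$, put $u=2\pi m$, and let $K$ be large. For $1\le l\le K$, set
\[
\varepsilon_l=e^{-4^lu},\qquad n_l=\lfloor\varepsilon_l^{-2}/16\rfloor,\qquad b_l=\varepsilon_l\sqrt{n_l}\in[1/5,1/4].
\]
Split $\{1,\ldots,d\}$, $d=\sum_ln_l$, into blocks $J_l$ of sizes $n_l$. Let $Q\ge m^2$ be a multiple of $d!$, put $k_j=4^lQ/j$ for $j\in J_l$, and define
\[
F_m(\theta)=\prod_{j=1}^d(1+\cos k_j\theta_j),\qquad Z_l(\theta)=\varepsilon_l\sum_{j\in J_l}e^{ik_j\theta_j}.
\]
Then $F_m\ge0$ has mean $1$. For $\xi=e^{(-u+is)/Q}$,
\[
\log(F_m)_\xi(\theta)=\sum_{l=1}^K\sum_{j\in J_l}\log\big(1+\varepsilon_l\cos(k_j\theta_j+4^ls)\big)\ge\sum_{l=1}^K\big(\Re(e^{i4^ls}Z_l)-b_l^2\big).
\]
Every closed interval of length $\frac{2\pi}3\,4^{1-l}$ contains a closed interval of length $\frac{2\pi}3\,4^{-l}$ on which $\Re(e^{i4^ls}Z_l)\ge|Z_l|/2$. By nesting such intervals, we find for each $\theta$ some $s\in[0,2\pi]$ with
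\[
\log(F_m)_\xi(\theta)\ge\sum_{l=1}^K\big(|Z_l|/2-b_l^2\big).
\]
The $Z_l$ are independent, with $\E|Z_l|^2=b_l^2$ and $\E|Z_l|^4\le2b_l^4$. H\"older's inequality gives $\E|Z_l|\ge b_l/\sqrt2$. Thus the last sum has mean at least $K/50$ and variance at most $K/64$. By Chebyshev's inequality, we can fix $K$ so that it exceeds $m\log4$ outside a set of measure $2^{-m}$.

Let $f=\sum_m2^{-m}F_m$. For almost every $\theta$ and all large $m$, we have found a point $\xi_m$ with $f_{\xi_m}(\theta)\ge2^m$, $\log(1/|\xi_m|)\le2\pi/m$ and $|\arg\xi_m|\le m^{-1}\log(1/|\xi_m|)$. These points tend to $1$ and eventually enter each of the angles in question.
\end{proof}

We close with the problems that our method leaves open. In Lemma \ref{le:step}, the clocks are determined by the position of the slow coordinates because all slow jumps are positive. In a symmetric walk, a negative jump would have to turn a clock back, and no random increment can do this.

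\begin{question}
Is $(\mathrm F_0)$ true? By the proof of Theorem \ref{th:equiv}, this happens exactly when the first question in \cite{AOS} has a negative answer.
\end{question}

\begin{question}
Fix a real number $\alpha\ne0$. Does $f_\xi$ converge to $f$ almost everywhere along the single curve $\xi=e^{-t(1+i\alpha)}$, $t\to0^+$, for every $f\in L^1(\T^\infty)$?
\end{question}

\begin{question}
What is the largest Orlicz class on which \eqref{eq:bar} guarantees almost everywhere convergence of convolution powers?
\end{question}

\end{document}
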